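\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the infiniteness of the TQFT representations\\ of the mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Funar's theorem that the $SU(2)$ and $SO(3)$ representations of the mapping class group have infinite image in genus $g\geq 2$ at level $r\neq 2,3,4,6$. One trace, obtained from the lantern relation and the eigenvalues of Dehn twists, settles all these cases together, including $g=2$, $r=10$.
\end{abstract}

\section{Introduction}

The $SU(2)$-TQFT predicted by Witten \cite{Wi} exists in a quantum group version (RT), due to Reshetikhin and Turaev \cite{RT}, and in a skein version (BHMV), due to Blanchet, Habegger, Masbaum and Vogel \cite{BHMV}. The second construction also yields the $SO(3)$-TQFT. Each of these theories provides a projective representation $\rho$ of the mapping class group ${\cal M}_g$ of the closed oriented surface of genus $g$.

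Dehn twists always have finite order under $\rho$, and for $g=1$ the whole image is finite \cite{Gi}. Funar \cite{Fu} proved that the image is infinite for $g\geq 2$ and level $r\neq 2,3,4,6$, leaving aside the case $(g,r)=(2,10)$. We prove his theorem in the following slightly stronger form.

\begin{theorem}\label{main}
Let $g\geq 2$. There is a mapping class $f\in{\cal M}_g$ such that $\rho(f)$ has infinite order in the projective linear group at every level $r\geq 5$, $r\neq 6$, for the $SU(2)$-TQFT (BHMV or RT version) and for the $SO(3)$-TQFT. In particular $\rho({\cal M}_g)$ is infinite.
\end{theorem}

Let us compare the argument with the earlier ones. Funar computes braid group actions with $6j$-symbols and then, following Jones, uses the classification of the finite subgroups of $SO(3)$. The level $10$ and the RT version each require a further step. Masbaum \cite{Ma} shortened this by computing an explicit $2\times 2$ matrix whose trace has a Galois conjugate of modulus greater than $2$. His element does not work for $r=10$, where elements of infinite order were found later by Egsgaard and J{\o}rgensen \cite{EJ}. Korinman \cite{Ko} gave another approach, which combines the signature of the invariant Hermitian form with an irreducibility theorem.

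We keep Masbaum's criterion. The closest computation is that of Koberda and Santharoubane \cite[Theorem 4.1]{KS}, who evaluate skein diagrams to find the matrices acting on the space of a sphere with four points colored $1,1,2,2$, and obtain an element of infinite order for all large odd levels. The trace they find is the polynomial $\tau$ of Proposition \ref{trace} below.

Our contribution consists of two observations. First, this trace is forced by the lantern relation, so that no matrix, skein diagram or $6j$-symbol has to be computed. With the colors $r-3,r-3,2,2$ the derivation is the same in all three theories. Second, $\tau-2$ factors in a way that makes its sign evident, and this gives the whole range of levels with no special treatment of $r=10$. The idea of confronting the lantern relation with the twist eigenvalues goes back to Vafa \cite{Va}, who took determinants where we take a trace. It is also classical that three $2\times2$ matrices with scalar product are governed by their eigenvalues; see \cite{FK} for the resulting triangle groups in quantum representations.

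\section{Preliminaries}

\subsection{Mapping class group representations}

Let $F$ be the closed oriented surface of genus $g$, and let $\rho:{\cal M}_g\to PGL(V)$ be one of the three representations. Our convention for the level $r$ is that of \cite{Fu}. Each theory has a set of colors and a root of unity $\zeta$:
\begin{center}
\begin{tabular}{lll}
theory & colors & $\zeta$\\ \hline
$SU(2)$, BHMV & $0,1,\dots,r-2$ & $-A$, with $A$ of order $4r$\\
$SU(2)$, RT & $0,1,\dots,r-2$ & $\exp(2\pi i/4r)$\\
$SO(3)$, $r$ odd & $0,2,\dots,r-3$ & $-A$, with $A$ of order $2r$
\end{tabular}
\end{center}
In every case $q=\zeta^4$ is a primitive $r$-th root of unity, and we need nothing else about $\zeta$. In particular the opposite handedness convention, which inverts $\zeta$, changes nothing. Set
\[ \theta_c=\zeta^{c(c+2)}. \]
A triple of colors $(i,j,k)$ is \emph{admissible} if
\[ i+j+k \mbox{ is even},\qquad |i-j|\leq k\leq i+j,\qquad i+j+k\leq 2r-4. \]

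Cutting $F$ along a simple closed curve $\gamma$ gives a decomposition $V=\bigoplus_c V_\gamma(c)$, indexed by the colors and depending only on the isotopy class of $\gamma$. We use two standard properties of these decompositions.
\begin{enumerate}
\item[(F1)] The projectors associated to disjoint curves commute. Given a pants decomposition with a color $\sigma(\gamma)$ on each of its curves, the space $\bigcap_\gamma V_\gamma(\sigma(\gamma))$ is a line if the boundary colors of every pair of pants form an admissible triple, and is zero otherwise.
\item[(F2)] The image under $\rho$ of the Dehn twist $t_\gamma$ is represented by the operator $T_\gamma$ which acts on each $V_\gamma(c)$ as the scalar $\theta_c$.
\end{enumerate}
These are the gluing axiom, the fusion rules and the framing factor of the theory. For the skein theories see \cite[Theorem 1.14 and Section 4]{BHMV} and \cite{MV}. For the RT version see \cite[Chapters IV, V]{Tu} or \cite[Chapter 5]{BK}, with the fusion rules and framing factors of \cite{KM}.

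\subsection{The lantern relation}

Let $S\subset F$ be a four-holed sphere with boundary curves $a,a',b,b'$, and let $x\subset S$ be a simple closed curve separating $a\cup a'$ from $b\cup b'$. Then $S$ contains simple closed curves $y$ and $z$, each separating $a$ from $a'$ and $b$ from $b'$, such that
\begin{equation}\label{lantern}
t_x\,t_y\,t_z=t_a\,t_{a'}\,t_b\,t_{b'}
\end{equation}
in ${\cal M}_g$. This is the lantern relation of Dehn and Johnson \cite[Proposition 5.1]{FM}. Two boundary curves of $S$ are allowed to be isotopic in $F$.

\section{Proof of the theorem}

\subsection{Outline}

Let $\Gamma$ be the trivalent graph formed by a row of $g$ disjoint circles, each joined to the next by one edge. View $F$ as the boundary of a regular neighborhood of $\Gamma$ in ${\bf R}^3$. The meridians of the edges form a pants decomposition of $F$. Let $x$ be the meridian of the edge joining the first two circles, and let $P$ be the set of all the other meridians.

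Cutting $F$ along $P$ leaves pairs of pants and one four-holed sphere $S$, which contains $x$. Two boundary curves $a,a'$ of $S$ come from the first circle, and the other two $b,b'$ from the second. Take $y,z\subset S$ as in (\ref{lantern}) and put
\[ f=t_y\,t_z^{-1}. \]

\begin{prop}\label{trace}
If $r\geq5$, then $T_yT_z^{-1}$ preserves a plane $W\subset V$, on which it has determinant $1$ and trace
\[ \tau(q)=2+(q-q^{-1})^2(q+q^{-1}). \]
\end{prop}

\begin{prop}\label{galois}
If $r\geq 5$ and $r\neq 6$, then $\tau(q)$ is not a sum of two roots of unity.
\end{prop}

Theorem \ref{main} follows. Indeed, if $(T_yT_z^{-1})^n$ were a scalar for some $n\geq 1$, this scalar would be $\pm1$, since the determinant on $W$ is $1$. Both eigenvalues of $T_yT_z^{-1}$ on $W$ would then be roots of unity, with sum $\tau(q)$. $\Box$

\subsection{Proof of proposition \ref{trace}}

For a coloring $\sigma$ of $P$, write $V(\sigma)=\bigcap_{\gamma\in P}V_\gamma(\sigma(\gamma))$. If $u$ is any of $x,y,z$, then $P\cup\{u\}$ is a pants decomposition. Hence, by (F1) and (F2), $T_u$ preserves $V(\sigma)$, and $V(\sigma)$ is a direct sum of eigenlines of $T_u$: there is one, with eigenvalue $\theta_c$, for each color $c$ on $u$ which makes all the pants admissible.

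First take $\sigma=0$. The only possible color is $c=0$, so $V(\sigma)$ is a line, fixed pointwise by the operators of all seven twists in (\ref{lantern}). The scalar ambiguity in the image of that relation is therefore $1$:
\begin{equation}\label{exact}
T_xT_yT_z=T_aT_{a'}T_bT_{b'}\qquad\mbox{on } V.
\end{equation}

Now put $m=r-3\geq 2$, which is a color in each of the three theories. Let $\sigma$ be $m$ on the first circle of $\Gamma$, $2$ on the edges of the second circle, and $0$ on the rest of $P$. Set $W=V(\sigma)$. The pants outside $S$ carry $(2,2,0)$ or $(0,0,0)$, and are admissible. Inside $S$ the conditions are as follows.
\begin{itemize}
\item For $u=x$, both $(m,m,c)$ and $(2,2,c)$ must be admissible. This means $c=0$ or $c=2$.
\item For $u=y$ or $u=z$, the triple $(m,2,c)$ must be admissible. This means $c=m$ or $c=m-2$.
\end{itemize}
So $W$ is a plane. We have $\theta_0=1$, $\theta_2=q^2$ and $\theta_{m-2}/\theta_m=q^{-m}=q^3$. Consider the operators
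\[ X=T_x|_W,\qquad Y=\theta_m^{-1}T_y|_W,\qquad Z=\theta_m^{-1}T_z|_W. \]
Then $X$ has eigenvalues $1,q^2$, while $Y$ and $Z$ both have eigenvalues $1,q^3$. In particular $T_yT_z^{-1}|_W=YZ^{-1}$ has determinant $1$.

The right side of (\ref{exact}) acts on $W$ as $\theta_m^2\theta_2^2$. Thus $XYZ=q^4$, and
\[ \tr(YZ)=q^4\tr(X^{-1})=q^4+q^2. \]
By Cayley--Hamilton, $q^3Z^{-1}=(1+q^3)-Z$. Multiplying by $Y$ and taking traces gives
\[ \tr(YZ^{-1})=q^{-3}\left((1+q^3)^2-q^4-q^2\right)=2+q^3+q^{-3}-q-q^{-1}=\tau(q).\quad\Box \]

\subsection{Proof of proposition \ref{galois}}

Every Galois conjugate of a sum of two roots of unity has modulus at most $2$. The conjugates of $\tau(q)$ are the numbers
\[ \tau(e^{i\alpha})=2-8\sin^2\alpha\,\cos\alpha,\qquad \alpha=2\pi k/r,\quad \gcd(k,r)=1, \]
and such a number exceeds $2$ when $r/4<k<r/2$. It remains to find an integer $k$ prime to $r$ in this interval. Take
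\[
k=\begin{cases}
(r-1)/2 & \mbox{if $r$ is odd},\\
r/2-1 & \mbox{if $r\equiv 0 \pmod 4$, so that $r\geq 8$},\\
r/2-2 & \mbox{if $r\equiv 2 \pmod 4$, so that $r\geq 10$}.
\end{cases}
\]
In each case $r/4<k<r/2$. A common divisor of $k$ and $r$ divides $r-2k\in\{1,2,4\}$, and one of $k,r$ is odd, so $\gcd(k,r)=1$. $\Box$

\begin{remark}\rm
The computation also shows why $r=10$ looked exceptional. In the $SU(2)$ theory, coloring the four boundary curves of $S$ by $1$ gives in the same way the trace $s^2-s$, where $s=q+q^{-1}$. For $r=10$ this equals $1$, so $f$ has finite order on that plane. On the plane $W$ the trace at $r=10$ is $2\pm\sqrt5$.
\end{remark}

\end{document}
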